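\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[The Breuer--Dall Bounds]{A Short Proof of the Breuer--Dall Bounds on Tension and Flow Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breuer and Dall that the Ehrhart polynomial of a compressed inside-out polytope, and with it each flow and tension polynomial of a graph, is subject to the $g$-constraints. The face ring of the relevant complex embeds into the direct sum of the face rings of the cell boundaries, and one depth estimate shows that this embedding splits. This replaces both the convex ear decomposition and the theorem of Chari and Swartz in the original argument.
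\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result of Breuer and Dall \cite{BD}. For a compressed integral inside-out polytope $(P,\HH)$, they showed that the $h$-vector of the polynomial $L_P-L_{(P,\HH)}$ satisfies the $g$-constraints (Theorem~\ref{thm:main}). This bounds the coefficients of the modular and integral flow and tension polynomials of every graph (Theorem~\ref{thm:graphs}). The polynomial $L_P-L_{(P,\HH)}$ is the Hilbert function of the face ring of a complex $\Delta'$, the union of the triangulated boundaries of the cells into which $\HH$ cuts $P$. We show that, over a system of parameters, this ring is a direct summand of the sum of the face rings of the individual cell boundaries (Lemma~\ref{lem:split}). Each cell boundary is the boundary of a simplicial polytope, so the bounds follow from the classical hard Lefschetz theorem. The argument applies to every polytopal subdivision of $P$ (Theorem~\ref{thm:skeleton}).

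The proof in \cite{BD} is modeled on the treatment of chromatic polynomials by Hersh and Swartz \cite{HS}. It establishes that the subdivision induced by $\HH$ is regular, builds a convex ear decomposition of $\Delta'$, and then quotes a theorem of Chari \cite{Chari} and Swartz \cite{Swartz}. Swartz deduces that theorem from the hard Lefschetz theorem by induction on the ears, using Hochster's description of the canonical module of a ball and a duality argument. We need none of these intermediate steps. We do keep the hard Lefschetz theorem for simplicial polytopes, and we pass from it to the inequalities just as Swartz does. Beyond it we use only textbook facts, which are stated where they are needed.

Transferring a Lefschetz property along an embedding into a direct sum is not a new idea. Adiprasito, Papadakis and Petrotou \cite[Section~3]{APP} do so for doubly Cohen--Macaulay complexes. Their result gives another route to the bounds, but it requires proving that $\Delta'$ is doubly Cohen--Macaulay, and it rests on the level property of such complexes and on their Lefschetz theorem for arbitrary cycles. Adiprasito and Yashfe \cite{AY} restrict to the cells of a subdivision in a similar spirit, and related results on barycentric subdivisions are due to Kubitzke and Nevo \cite{KN} and to Murai and Yanagawa \cite{MY}. Beck and Le\'on \cite{BL} obtain other linear inequalities for flow and tension polynomials by summing Ehrhart inequalities over the cells. What we add is the splitting in Lemma~\ref{lem:split}, which we have not found in the literature.

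We proceed as follows. Sections~\ref{sec:prelim}--\ref{sec:rings} collect known material on polytopes, graphs and face rings. The new argument is in Section~\ref{sec:split}, and the bounds are read off in Section~\ref{sec:consequences}. So that the structural theorem of \cite{BD} is covered as well, Section~\ref{sec:ears} gives a direct proof of it; the bounds do not depend on that section.

\section{Preliminaries on Polytopes}
\label{sec:prelim}

Throughout, $P\subset\R^n$ is a polytope of dimension $d\geq1$, and interiors and boundaries of polytopes are relative ones. For $X\subset\R^n$ and integers $k\geq1$ we write $L_X(k)=|\Z^n\cap kX|$. A \defn{subdivision} of $P$ is a polytopal complex $\C$ with union $P$. Its $d$-dimensional faces are its \defn{cells}. A \defn{triangulation} is a subdivision $\Delta$ into simplices, and it \defn{refines} $\C$ if each cell of $\C$ is a union of faces of $\Delta$. In that case $\Delta|_X$ denotes the complex of faces of $\Delta$ contained in $X$, and we put
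\[
  \Delta'=\bigcup_{Q}\Delta|_{\partial Q},
\]
where $Q$ runs over the cells of $\C$.

An \defn{inside-out polytope} $(P,\HH)$ consists of $P$ and a finite set $\HH$ of hyperplanes that meet the interior of $P$ and do not contain $P$. The hyperplanes cut $P$ into a subdivision $\C$, and $L_{(P,\HH)}$ is defined as $L_X$ for the union $X$ of the interiors of the cells. Thus, if $\Delta$ refines $\C$,
\begin{equation}\label{eq:complement}
  L_P-L_{(P,\HH)}=L_{\bigcup\Delta'}.
\end{equation}

Order the vertices of $\C$. The resulting \defn{pulling triangulation} is defined by recursion on dimension: a face $F$ of positive dimension with first vertex $v$ is divided into the pyramids with apex $v$ over the simplices that triangulate those facets of $F$ which miss $v$. This triangulation refines $\C$ and restricts to a pulling triangulation of each cell. A lattice simplex is \defn{unimodular} if every lattice point in its affine hull is an integral affine combination of its vertices. A lattice polytope is \defn{compressed} if its pulling triangulations consist of unimodular simplices. We call $(P,\HH)$ \defn{integral} if all faces of $\C$ are lattice polytopes, and \defn{compressed} if they are all compressed.

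\section{Regular Triangulations}
\label{sec:regular}

A triangulation $\Gamma$ of a $d$-polytope $Q$ is \defn{regular} if its vertices $v$ can be given heights $w(v)$ such that, for each $d$-simplex $\tau\in\Gamma$, the affine function that equals $w$ at the vertices of $\tau$ is smaller than $w$ at all other vertices. Pulling triangulations of polytopes are regular \cite[Section~4.3]{DRS}. The next lemma is due to Bruns and R\"omer \cite[Lemma~9]{BR}; we include a proof.

\begin{lem}\label{lem:polytopal}
If $\Gamma$ is a regular triangulation of a $d$-polytope $Q$, then $\Gamma|_{\partial Q}$ is isomorphic to the boundary complex of a simplicial $d$-polytope.
\end{lem}

\begin{proof}
We may assume that $Q\subset\R^d$ has the origin in its interior. Let $\sigma$ be a $(d-1)$-simplex of $\Gamma|_{\partial Q}$, and let $a$ and $\ell$ be the linear functions that equal $1$ and $w$, respectively, at the vertices of $\sigma$. Regularity, applied to the $d$-simplex containing $\sigma$, gives $\ell(v)<w(v)$ at all other vertices $v$ with $a(v)=1$. The remaining vertices have $a(v)<1$. So for small $\varepsilon>0$ and all vertices $v$ of $\Gamma|_{\partial Q}$,
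\[
  a(v)+\varepsilon\ell(v)\leq 1+\varepsilon w(v),
\]
with equality exactly when $v\in\sigma$. Hence each $\sigma$ yields a simplex facet of the convex hull of the points $v/(1+\varepsilon w(v))$. The cones over these facets cover $\R^d$, so there are no other facets.
\end{proof}

\section{Flows and Tensions as Lattice Points}
\label{sec:graphs}

Let $G$ be a directed graph with edge set $E\neq\emptyset$. A labeling of $E$ by elements of an abelian group is a \defn{flow} if it is conserved at each vertex, and a \defn{tension} if its signed sum around each cycle vanishes. The \defn{modular} flow and tension polynomials count the nowhere-zero flows and tensions with values in $\Z_k$. The \defn{integral} ones count the nowhere-zero flows and tensions over $\Z$ whose values have absolute value less than $k$. As in \cite{BD}, we assume that $G$ has no bridges when counting flows and no loops when counting tensions, since otherwise the counts are zero.

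Fix a maximal spanning forest. A flow is determined by arbitrary values off the forest, and a tension by arbitrary values on it. In either case this gives an integer matrix $B$ with $d\geq1$ columns such that, over any abelian group, $x\mapsto Bx$ is a bijection onto the flows or tensions. The rows of $B$ are nonzero and include the unit vectors, and $B$ is totally unimodular \cite[Section~19.3]{Schrijver}. Put
\[
  P=[0,1]^d\ \text{ (modular case)},\qquad
  P=\{x\in\R^d \mid -\mathbf{1}\leq Bx\leq\mathbf{1}\}\ \text{ (integral case)}.
\]
The latter is the \defn{flow polytope} or \defn{tension polytope} of $G$. Let $\HH$ consist of the hyperplanes $\{x\mid (Bx)_e=j\}$, with $e\in E$ and $j\in\Z$, that meet the interior of $P$. These constructions come from \cite{BZ,BS,BD}, and the test for compressedness below from \cite{OH}.

\begin{lem}\label{lem:graphs}
In all four cases $(P,\HH)$ is integral and compressed, and $L_{(P,\HH)}$ is the corresponding polynomial of $G$.
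\end{lem}

\begin{proof}
A point $x\in P$ is interior to a cell exactly when no entry of $Bx$ is an integer. So $L_{(P,\HH)}(k)$ counts the $x\in\Z^d\cap kP$ for which no entry of $Bx$ is divisible by $k$, and this is the required count.

Each cell has the form $\{x\mid m\leq Bx\leq m+\mathbf{1}\}$ with $m\in\Z^E$, so it is a lattice polytope by total unimodularity \cite[Theorem~19.1]{Schrijver}. If $F$ is a face of a cell, then each facet $F'$ of $F$ is the zero set in $F$ of an affine function with integer coefficients that maps $F$ into $[0,1]$. This function equals $1$ at any vertex $v$ of $F$ outside $F'$. Hence the pyramid with apex $v$ over a unimodular simplex in $F'$ is unimodular, and $F$ is compressed by induction on its dimension.
\end{proof}

\section{Face Rings and $h$-vectors}
\label{sec:rings}

Let $R=\R[x_v]$ be the polynomial ring on the vertices of a simplicial complex $\Delta$. The \defn{face ring} $\R[\Gamma]$ of a subcomplex $\Gamma$ is the quotient of $R$ whose basis consists of the monomials supported on a face of $\Gamma$. The \defn{$h$-vector} $(h_0,\dots,h_d)$ of a polynomial $q$ of degree $d-1$ is given by
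\[
  \sum_{i=0}^d h_iz^i=(1-z)^d\Bigl(1+\sum_{k\geq1}q(k)z^k\Bigr).
\]
If $\Gamma$ has dimension $d-1$, then $\dim\R[\Gamma]_k$ is such a polynomial for $k\geq1$, and its $h$-vector is the $h$-vector of $\Gamma$.

An \defn{$M$-vector} is an initial segment of the Hilbert function of a nonzero graded quotient of a polynomial ring. By Macaulay's theorem \cite[Theorem~4.2.10]{BH}, this agrees with the numerical definition used in \cite{BD}. A vector $(h_0,\dots,h_d)$ satisfies the \defn{$g$-constraints} if
\begin{enumerate}
\item $h_0\leq h_1\leq\dots\leq h_{\lfloor d/2\rfloor}$,
\item $h_i\leq h_{d-i}$ for $0\leq i\leq d/2$,
\item $(h_0,h_1-h_0,\dots,h_{\lceil d/2\rceil}-h_{\lceil d/2\rceil-1})$ is an $M$-vector.
\end{enumerate}

We use three standard facts about finitely generated graded $R$-modules, with the convention $\depth 0=\infty$.
\begin{enumerate}
\item[(A)] The face ring of a triangulated ball or sphere of dimension $m$ has depth $m+1$ (Reisner's theorem, see \cite[Section~II.4]{StanleyBook}).
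\item[(B)] If $0\to U\to V\to N\to0$ is exact, then $\depth N\geq\min(\depth U-1,\depth V)$ \cite[Proposition~1.2.9]{BH}.
\item[(C)] Let $\Theta=(\theta_1,\dots,\theta_d)$ be linearly independent linear forms. If $\depth M\geq d$ and $M/\Theta M$ is finite-dimensional, then $M$ is a free module over $\R[\Theta]$ \cite[Section~I.5]{StanleyBook}.
\end{enumerate}
We also use the hard Lefschetz theorem for simplicial polytopes \cite{Stanley,McMullen}, in its usual generic form \cite[Proposition~3.6 and Theorem~3.7]{Swartz}.

\begin{thm}[Stanley, McMullen]\label{thm:HL}
Let $\Gamma$ be the boundary complex of a simplicial $d$-polytope. For all tuples $(\theta_1,\dots,\theta_d,\omega)$ of linear forms in a nonempty Zariski open set, $A=\R[\Gamma]/(\Theta)$ is finite-dimensional and $\omega^{d-2i}\colon A_i\to A_{d-i}$ is bijective for $0\leq i\leq d/2$.
\end{thm}

\section{A Split Exact Sequence}
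\label{sec:split}

In this section $\C$ is any subdivision of $P$ and $\Delta$ is a triangulation that refines it. Direct sums run over the cells $Q$ of $\C$.

\begin{lem}\label{lem:split}
Let $\Theta=(\theta_1,\dots,\theta_d)$ be linear forms such that $\R[\Delta|_{\partial Q}]/(\Theta)$ is finite-dimensional for every cell $Q$. Then the restriction map $\R[\Delta']\to\bigoplus\R[\Delta|_{\partial Q}]$ is a split injection of free graded $\R[\Theta]$-modules.
\end{lem}

\begin{proof}
Restricting to the cells and to their boundaries gives two exact sequences
\begin{align}
 0\to\R[\Delta]&\to\textstyle\bigoplus\R[\Delta|_{Q}]\to N\to0,\label{eq:cells}\\
 0\to\R[\Delta']&\to\textstyle\bigoplus\R[\Delta|_{\partial Q}]\to N'\to0,\label{eq:walls}
\end{align}
where $N$ and $N'$ are the cokernels. We claim that the natural map $N\to N'$ is an isomorphism. This can be checked one monomial at a time, so consider a monomial with support $\sigma\in\Delta$. If $\sigma\in\Delta'$, then $\sigma$ lies in the boundary of every cell containing it, and the monomial contributes the same terms to both sequences. If $\sigma\notin\Delta'$, then $\sigma$ lies in just one cell, and the monomial contributes to neither cokernel. This proves the claim.

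Since $\Delta$ and all $\Delta|_Q$ are $d$-balls, (A) and (B) applied to \eqref{eq:cells} give $\depth N'=\depth N\geq d$. The middle term of \eqref{eq:walls} has depth $d$ by (A). Modulo $\Theta$ it is finite-dimensional, and hence so is its quotient $N'$. The $\theta_i$ are linearly independent because $\R[\Delta|_{\partial Q}]$ has Krull dimension $d$. By (C), the last two terms of \eqref{eq:walls} are free over $\R[\Theta]$. So \eqref{eq:walls} splits, and $\R[\Delta']$ is free, being a graded direct summand of a free module.
\end{proof}

\begin{thm}\label{thm:skeleton}
If $\Delta|_Q$ is regular for every cell $Q$, then the $h$-vector of $\Delta'$ satisfies the $g$-constraints.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:polytopal}, Theorem~\ref{thm:HL} applies to each $\Delta|_{\partial Q}$. Finitely many nonempty Zariski open sets have a common point, so one choice of $(\Theta,\omega)$ works for all cells. Put $A=\R[\Delta']/(\Theta)$. By Lemma~\ref{lem:split}, $\R[\Delta']$ is free over $\R[\Theta]$, so $\dim A_i=h_i$. A split injection stays injective modulo $\Theta$, so we have an embedding of graded $R$-modules
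\[
  A\hookrightarrow\textstyle\bigoplus\R[\Delta|_{\partial Q}]/(\Theta).
\]
It follows that $\omega^{d-2i}\colon A_i\to A_{d-i}$ is injective for $i\leq d/2$, which gives (2). In particular $\omega\colon A_{i-1}\to A_i$ is injective for $1\leq i\leq\lceil d/2\rceil$. In this range $\dim(A/\omega A)_i=h_i-h_{i-1}$, which gives (1) and (3).
\end{proof}

If $P$ is simplicial and is the only cell, then Theorem~\ref{thm:skeleton} asserts the inequalities of the $g$-theorem for $P$. Any proof of it therefore needs an input of that strength.

\section{Consequences for the Counting Polynomials}
\label{sec:consequences}

The following are Theorems 9--11 of \cite{BD}, in the numbering of the preprint.

\begin{thm}[Breuer, Dall]\label{thm:main}
For every compressed integral inside-out polytope $(P,\HH)$, the $h$-vector of $L_P-L_{(P,\HH)}$ satisfies the $g$-constraints.
\end{thm}

\begin{proof}
Let $\Delta$ be a pulling triangulation of the subdivision induced by $\HH$. On each cell it is regular and unimodular. By unimodularity, $\prod x_v^{a_v}\mapsto\sum a_vv$ is a bijection from the monomial basis of $\R[\Delta']_k$ to the lattice points of $k\cdot\bigcup\Delta'$ for each $k\geq1$. By \eqref{eq:complement}, the polynomial $L_P-L_{(P,\HH)}$ thus has degree $d-1$ and the same $h$-vector as $\Delta'$. Now apply Theorem~\ref{thm:skeleton}.
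\end{proof}

\begin{thm}[Breuer, Dall]\label{thm:graphs}
If $p$ is the modular flow or tension polynomial of $G$ and $d=\deg p$, then the $h$-vector of $(k+1)^d-p(k)$ satisfies the $g$-constraints. If $p$ is the integral flow or tension polynomial of $G$, then the same holds for $L_P-p$, where $P$ is the flow or tension polytope of $G$, respectively.
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:graphs} with Theorem~\ref{thm:main}. In the modular case $L_P(k)=(k+1)^d$ with $d=\dim P$, and $\deg p=d$ because $L_P-p$ has degree $d-1$.
\end{proof}

For example, the modular tension polynomial of a triangle is $(k-1)(k-2)$, and $\C$ is a square cut along a diagonal. The boundaries of the two cells each have $h$-vector $(1,1,1)$, while $N$ is the face ring of the diagonal and is free of rank one. By \eqref{eq:walls}, the $h$-vector of $(k+1)^2-(k-1)(k-2)=5k-1$ is $(2,2,2)-(1,0,0)=(1,2,2)$.

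\section{Recovering the Ears}
\label{sec:ears}

A \defn{convex ear decomposition} writes a $(d-1)$-dimensional simplicial complex as a union of subcomplexes $\Delta_1,\dots,\Delta_m$, subject to two conditions. First, $\Delta_1$ is the boundary complex of a simplicial $d$-polytope. Second, each later $\Delta_j$ is a $(d-1)$-ball that is a proper subcomplex of such a boundary complex and meets $\bigcup_{i<j}\Delta_i$ exactly in $\partial\Delta_j$.

Theorem 5 of \cite{BD} also needs no polytopality result beyond Lemma~\ref{lem:polytopal}. Following \cite[Section~1]{Swartz} and \cite{HS}, we take one ear from each cell, and we order the cells by the familiar count of separating hyperplanes.

\begin{thm}[Breuer, Dall]
Let $(P,\HH)$ be an inside-out polytope and let $\Delta$ be a regular triangulation of $P$ refining the induced subdivision. Then $\Delta|_{\partial P}$ and $\Delta'$ have convex ear decompositions.
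\end{thm}

\begin{proof}
By Lemma~\ref{lem:polytopal}, $\Delta|_{\partial P}$ and all $\Delta|_{\partial Q}$ are boundary complexes of simplicial $d$-polytopes. This settles the case of $\Delta|_{\partial P}$.

Fix a point $o$ in the interior of a cell. Each cell $Q$ is determined by the set $s(Q)$ of hyperplanes in $\HH$ that separate its interior from $o$. List the cells as $Q_1,\dots,Q_m$ with $|s(Q_j)|$ weakly increasing. For $j\geq2$ let $F_j$ be the union of those facets of $Q_j$ that lie on a hyperplane in $s(Q_j)$, and let $B_j$ be the union of the other facets. These are the front and the back of $Q_j$ as seen from $o$. No facet hyperplane contains $o$, so central projection from $o$ maps $B_j$ homeomorphically onto a $(d-1)$-polytope and $B_j\cap F_j$ onto its boundary.

We claim that $Q_j\cap\bigcup_{i<j}Q_i=F_j$. Crossing a front facet removes one element from $s(Q_j)$, so that facet lies in an earlier cell. Conversely, let $x\in Q_j\setminus F_j$. Moving $x$ slightly towards $o$ takes it into the interior of $Q_j$, so each hyperplane in $s(Q_j)$ strictly separates $x$ from $o$. Every cell $Q$ containing $x$ then has $s(Q)\supseteq s(Q_j)$, and so does not precede $Q_j$.

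By the claim and induction, $\partial Q_1\cup B_2\cup\dots\cup B_j=\partial Q_1\cup\dots\cup\partial Q_j$, and $B_j$ meets the earlier pieces in $B_j\cap F_j=\partial B_j$. Hence $\Delta|_{\partial Q_1},\Delta|_{B_2},\dots,\Delta|_{B_m}$ is a convex ear decomposition of $\Delta'$.
\end{proof}

\end{document}
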